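# Comment on Time Step Sensitivity in the Lorenz System: Ordering of Computed Trajectories, Error Explosion, and Homoclinic Explosion

Claude

*Autonomous unpublished manuscript*

Refining the time step is the most common test of a numerical solution, in small models and in models of the whole atmosphere alike. When the equations are chaotic, every refinement eventually produces a different trajectory, and the finest run is then treated as the truth. Classical convergence theory supports this practice on a fixed time interval. The runs, however, are compared at the time when they separate, and that time grows without bound as the step shrinks.

Much is known about how long a single run can be trusted. For the Lorenz system this time has been estimated empirically [Liao 2009] and through a posteriori error bounds [Kehlet and Logg 2017]. An upper bound on two errors does not say which of them is larger. Shadowing does not decide the matter either, since Lorenz attractors generally lack the shadowing property [Komuro 1985].

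Teixeira et al. [2007] used the smallest step as the reference in their study of time step sensitivity. Yao and Hughes [2008], following Yao [2005], objected. A computed trajectory can pass on the wrong side of the inset (stable manifold) of the origin, and they argued that this "error explosion" is not monotone in the step. They also asked whether it is related to homoclinic explosion.

We take the first wrong lobe as the precise form of error explosion and show that the objection fails for small steps. For every consistent Runge–Kutta or Taylor method and almost every initial point, the entire computed lobe sequences are ordered by step size. In exact arithmetic, an exception requires two exponentially close steps, and the finer one can lose a correct lobe only if the modified equation is extremely close to having a homoclinic loop. We also show that forward and backward Euler enclose the correct sequence. We know of no earlier theorem of this kind. Ordering itineraries by a transversality condition is an idea from one-dimensional dynamics [Milnor and Thurston 1988; Tsujii 2000], and the variational equation along the $z$-axis, which we use to verify transversality, appears in non-integrability proofs [Huang et al. 2018].

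Write $u=(x,y,z)$ and

$$\dot u=X(u)=\big(10(y-x),\ 28x-y-xz,\ xy-\tfrac83z\big).$$

Let $\varphi_t$ be the flow, $\Lambda$ the attractor, $\mathcal B$ its basin, and $A=DX(0)$. Call a one-step method $\Psi_h(u)=u+hX(u)+\cdots$ *admissible* if it is holomorphic in $(h,u)$ for small $h$ on each bounded set, its coefficients in powers of $h$ are polynomials, $\Psi_h(0)=0$, and $D\Psi_h(0)=S(hA)$ with $S$ rational. All consistent Runge–Kutta methods, explicit or implicit, and all Taylor methods qualify.

The formal modified field $X+hX_1+h^2X_2+\cdots$ has polynomial coefficients that vanish at $0$, and its linear part is $h^{-1}\log S(hA)$. Since $S\ne\exp$, some $X_j$ with $j\geq1$ has as its linear part a nonzero multiple of $A^{j+1}$. This is not a multiple of $A$, because the eigenvalues of $A$ have distinct moduli. Hence there is a least $q\geq1$ for which

$$V=X_q$$

is not a polynomial multiple of $X$. The components of $X$ are coprime, so $X\times V\not\equiv0$. The number $q$ is the order of the method whenever $S$ has that same order, as for the Euler, Heun, classical Runge–Kutta and Taylor methods.

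Fix an initial point $\xi\in\mathcal B$. Constants may depend on $\xi$ and on the method. A *run* with step $h$ and rounding level $r\ge0$ is a sequence with $|u_0-\xi|\le r$ and $|u_{k+1}-\Psi_h(u_k)|\le r$. A *$\delta$-orbit* of a field $Y$ is a continuous, piecewise $C^1$ curve with $|\dot u-Y(u)|\le\delta$. We work in a large ball containing a trapping region and the orbit of $\xi$. Lemma 2 below keeps our runs in this ball.

**Lemma 1.** *There are $a>0$ and analytic fields $Y_h$, with $Y_0=X$ and $Y_h(0)=0$, that depend in a $C^1$ way on $\varepsilon=h^q\geq0$ and have derivative $V$ at $\varepsilon=0$. Every run lies on a $C\eta$-orbit of $Y_h$, where*

$$\eta=e^{-a/h}+r/h .$$

*Proof.* Theorems IX.7.5 and IX.7.6 of Hairer et al. [2006] give $h_*>0$ with two properties. On a complex neighborhood of the ball, $|X_j|\le C((j+1)/(eh_*))^j$. The series truncated to $(j+1)h\le h_*$ has a time-$h$ map within $Che^{-h_*/h}$ of $\Psi_h$.

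Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and put

$$Z_h=X+\sum_{j\ge1}\chi\big((j+1)h/h_*\big)\,h^jX_j .$$

The $j$th term of the truncated series is $O(e^{-j})$, so $Z_h$ differs from that series by $O(e^{-a/h})$ with $a=h_*/2$. For $j>q$ the $j$th term of $Z_h$ is at most $Ch^{q+1}(j+1)^{q+1}e^{-j}$, and differentiation in $h$ multiplies this bound by at most $C(j+1)/h$. Write $X_j=\mu_jX$ for $1\le j<q$ and set $Y_h=Z_h/(1+\sum_{j<q}h^j\mu_j)$. Then $Y_h=X+h^qV+O(h^{q+1})$ and $\partial_hY_h=qh^{q-1}(V+O(h))$, which proves the first claim.

Join $u_k$ to $u_{k+1}$ by following $Z_h$ for time $h$ and adding the remaining discrepancy linearly in time. This gives a $C\eta$-orbit of $Z_h$. A change of speed by a factor $1+O(h)$ turns it into a $C\eta$-orbit of $Y_h$. ∎

We identify a run with this curve, and count the exact solution as a run with $h=\eta=0$.

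Tucker [2002] proved that $\Lambda$ is a robust geometric Lorenz attractor. We use this in the following standard form, for small $h$. For (F1)–(F3) see Bahsoun and Ruziboev [2019, Section 2] and Bahsoun et al. [2020, Sections 2–4]. For (F4) see Araújo and Melbourne [2017, Section 3] and Araújo et al. [2009].

**(F1)** There is a compact rectangle $\Sigma$, transverse to the flow, that is crossed infinitely often by each orbit in $\mathcal B$ outside the inset. An arc $\Gamma_h$ divides it into halves $\Sigma_h^\pm$. The $Y_h$-orbits from $\Gamma_h$ tend to the origin without returning, and the others define a return map $P_h$. The images $P_h(\Sigma_h^\pm)$ lie, with a fixed margin, in disjoint compact sets $K^\pm\subset\operatorname{int}\Sigma$. Put $K=K^+\cup K^-$.

**(F2)** Projection along the stable leaves gives $C^1$ submersions $\pi_h:\Sigma\to\mathbb R$, with sign $\pm$ on $\Sigma_h^\pm$, and $\pi_h\to\pi_0$ in $C^1$. They satisfy $\pi_h\circ P_h=f_h\circ\pi_h$. There are $0<c\le1<\kappa$ such that $(f_h^n)'\ge c\kappa^n$ wherever $f_h^n$ is defined. The set $\{|f_0^n|<t\}$ has measure at most $Ct$, uniformly in $n$.

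**(F3)** Let $w_1^\pm(h),w_2^\pm(h),\dots$ be the successive crossings of $\Sigma$ by the two unstable branches of the origin. The usual saddle estimates hold: for some $\alpha>0$, a point of $\Sigma_h^\pm$ with $\pi_h=s$ returns within time $C(1+|\log|s||)$ and lands within $C|s|^\alpha$ of $w_1^\pm(h)$.

**(F4)** There is a continuous invariant line field $E^s$ on $\mathcal B$, equal at $0$ to the strong stable eigenline, with $\ker d\pi_0=(E^s\oplus\mathbb RX)\cap T\Sigma$. By domination, the forward images of a plane transverse to $E^s$ make an angle with $E^s$ that is bounded away from zero. Almost every forward orbit in $\mathcal B$ accumulates at every point of $\Lambda$.

Let $v_0,v_1,\dots$ be the crossings of $\Sigma$ by a run. Its *lobe sequence* has $\sigma_n=\pm1$ if $v_{n+1}\in K^\pm$, and $\sigma_n=0$ if there is no crossing $v_{n+1}$. For two runs, let $N(h,\tilde h)$ be the first index at which their sequences differ. Thus $N(h)=N(0,h)$ is the number of lobes computed correctly before the first mistake.

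We shall use one consequence of Gronwall's inequality repeatedly:

$(*)$ Two $\delta$-orbits of the same field that start at most $\delta$ apart stay within $C\delta e^{CT}$ for time $T$. If they start near $\xi$ or in $K$, and this bound is below a fixed constant, then their crossings correspond and their symbols agree.

The second statement follows from transversality, since the orbits from $K$, and from almost every $\xi$, keep away from $\partial\Sigma$. For the same reason, the polygon through the computed points has the same lobe sequence as the curve of Lemma 1.

Our first point is that the step size orders the runs. Given a constant $D$, call two runs with steps $h<\tilde h$ *resolved* if

$$\tilde h^q-h^q\ge D(\eta+\tilde\eta).$$

In exact arithmetic this holds for all small steps with $\tilde h-h\ge e^{-a/(2\tilde h)}$, and so for any two small steps of the form $1/m$. With rounding and a fixed ratio of steps, it asks that $h$ exceed a multiple of $r^{1/(q+1)}$, the usual worst-case balance between truncation and rounding.

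**Theorem 1.** *For every admissible method and almost every $\xi\in\mathcal B$ there are $h_0,D>0$ and $\iota=\pm1$ such that the following hold for steps in $[0,h_0]$.*

*(a) The sequences of two resolved runs with $h<\tilde h$ differ. At the first difference $n$ we have $\iota(\tilde\sigma_n-\sigma_n)>0$ and $n\le C\log(1/(\tilde h^q-h^q))$. Thus the lobe sequence is strictly monotone in the step, in lexicographic order.*

*(b) If $h_1<h_2<h_3$ and consecutive runs are resolved, then*

$$N(h_1,h_3)=\min\{N(h_1,h_2),N(h_2,h_3)\}.$$

*Taking $h_1=0$ gives $N(h_2)\ge N(h_3)$: the smaller step never takes a wrong lobe sooner.*

*(c) Fix $0<\lambda<1$. After adjusting $h_0$ and $D$, there is $n_0$ with the following property. If $h_1=0$ and $h_2\le\lambda h_3$ in (b), then for all $n_0\le n\le N(h_3)$ the coordinate $\pi_0(v_n)$ of the $h_2$-run lies strictly between those of the exact solution and of the $h_3$-run.*

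**Theorem 2.** *Suppose two admissible methods have the same $q$ and opposite fields $V$. For almost every $\xi\in\mathcal B$, take one run of each, with any sufficiently small steps, each resolved from the exact solution. Then the exact lobe sequence lies lexicographically between the two computed ones. In particular, every initial string on which the two runs agree is correct.*

Forward and backward Euler form such a pair, with $V=\mp\frac12DX\,X$. If $\Psi$ has order $q$ and $\Phi$ is an admissible method of higher order, then $\Psi$ and $2\Phi-\Psi$ form another. Enclosure by methods with opposite errors is a classical device on a fixed interval, but Theorem 2 places no limit on the length of the string.

The reason behind both theorems is that a close passage by the origin enlarges the gap between two runs without changing its sign. We first show that one turn costs only $O(\delta)$, however long it lasts.

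**Lemma 2.** *There is $L$ such that the following holds for small $h$ and $\delta$. Let a $\delta$-orbit of $Y_h$ cross $\Sigma$ at $v\in K$. If it never crosses again, then $|\pi_hv|\le L\delta$. Otherwise its next crossing $v'$ lies in some $K^\sigma$, and throughout the turn it is within $C\delta$ of an exact $Y_h$-orbit from a point $\bar v\in\Sigma_h^\sigma$. The number $p=\pi_h\bar v$ satisfies*

$$\sigma p>0,\qquad|p-\pi_hv|\le L\delta,\qquad|f_h(p)-\pi_hv'|\le L\delta .$$

*Proof.* Let $G$ be the exponentially decaying Green function of $d/dt-A$ on the line, and put $W(u)=Y_h(u)-Au$. Choose a ball $B_{2\rho}$ about the origin, disjoint from $\Sigma$, on which $W$ has Lipschitz constant at most $1/(2\|G\|_{L^1})$ for small $h$. Suppose the curve $u$ stays in $B_\rho$ from time $t_1$ to time $t_2\le\infty$, and let $e=\dot u-Y_h(u)$. By contraction, the equation

$$\zeta(t)=\int_{t_1}^{t_2}G(t-s)\,[W(u+\zeta)-W(u)-e](s)\,ds$$

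has a solution with $|\zeta|\le2\|G\|_{L^1}\delta$. Then $u+\zeta$ is an exact orbit, and the bound does not depend on $t_2-t_1$.

Choose $\rho'\ll\rho$ so that exact orbits from $B_{3\rho'}$ reach $\partial B_\rho$, if at all, close to an unstable branch. From there they reach $\Sigma$ in bounded time. By compactness, within a bounded time every exact orbit from $K$ either returns to $\Sigma$ or enters $B_{\rho'}$.

Apply this to the exact orbit from $v$. In the first case Gronwall's inequality proves the lemma. In the second, $u$ is in $B_{2\rho'}$ at a bounded time $t_1$. Let $t_2$ be its next exit from $B_\rho$. Extend $u+\zeta$ backward to $\Sigma$, and also forward to $\Sigma$ if $t_2<\infty$. These extensions take bounded time, so Gronwall's inequality and transversality preserve the $O(\delta)$ bound. If $t_2=\infty$, the exact orbit stays in $B_{2\rho}$ forever and therefore starts on $\Gamma_h$. The stated inequalities follow from (F2). ∎

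In particular, with $s_n=\pi_hv_n$ and $n\geq1$,

$$\sigma_n\ge0\ \Rightarrow\ s_n\ge-L\delta,\qquad\sigma_n\le0\ \Rightarrow\ s_n\le L\delta.\tag{1}$$

**Lemma 3.** *Let two $\delta$-orbits of $Y_h$ have the same nonzero symbols at indices $k,\dots,n-1$, where $k\ge1$. Put $C_1=2L+4L/(c(\kappa-1))$. If $\tilde s_k-s_k>C_1\delta$, then*

$$\tilde s_n-s_n\ge c\kappa^{n-k}(\tilde s_k-s_k-C_1\delta).$$

*Proof.* Let $p_i,\tilde p_i$ be given by Lemma 2 for $k\le i<n$, and put $p_n=s_n$ and $\tilde p_n=\tilde s_n$. With $f=f_h$ we have $|f(p_i)-p_{i+1}|\le2L\delta$, and likewise for $\tilde p_i$.

Start with $I_k=[p_k,\tilde p_k]$. Suppose $f^{i-k}$ maps an interval $I_i\subset I_k$ smoothly into $[p_i,\tilde p_i]$. The latter does not contain $0$, so $f^{i+1-k}$ maps $I_i$ smoothly into $[f(p_i),f(\tilde p_i)]$, with derivative at least $c\kappa^{i+1-k}$. Remove a length $2L\delta/(c\kappa^{i+1-k})$ from each end of $I_i$. The remainder $I_{i+1}$ is mapped into $[p_{i+1},\tilde p_{i+1}]$.

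Summing the removed lengths shows that every $I_i$ has length at least $\tilde s_k-s_k-C_1\delta>0$. Since $f^{n-k}(I_n)\subset[s_n,\tilde s_n]$, the result follows. ∎

To start this mechanism, the truncation error must open a large enough gap. Let $\mathcal B_0$ be the set of $\xi\in\mathcal B\setminus\Sigma$ whose forward orbit meets neither the inset nor $\partial\Sigma$. It has full measure in $\mathcal B$. For $\xi\in\mathcal B_0$ and fixed $n$, the $n$th crossing $Q_n(\varepsilon)$ of the exact $Y_h$-orbit of $\xi$ is a $C^1$ function of $\varepsilon=h^q$ near $0$. Put

$$b_n(\xi)=\frac{d}{d\varepsilon}\,\pi_0Q_n(\varepsilon)\Big|_{\varepsilon=0},$$

and call $\xi$ *regular* if the sequence $b_n(\xi)$ is unbounded. Theorems 1 and 2 will hold at every regular point.

**Lemma 4.** *For every admissible method, almost every $\xi\in\mathcal B$ is regular.*

*Proof.* Let $\omega_0$ be the differential at $\xi$ of the function $\pi_0(v_0)$ of the initial point, and let $\omega_t=\omega_0\circ(D\varphi_t)^{-1}$. By (F4), the kernel of $\omega_t$ is $E^s\oplus\mathbb RX$ at $\varphi_t\xi$. If $t_n$ is the time of the $n$th crossing, variation of constants gives

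$$b_n(\xi)=J_n\int_0^{t_n}\omega_t\big(V(\varphi_t\xi)\big)\,dt,\qquad J_n=(f_0^n)'(\pi_0v_0)\ge c\kappa^n .$$

For small $\tau>0$ the points $\xi$ and $\varphi_\tau\xi$ have the same crossings, so

$$b_n(\xi)-b_n(\varphi_\tau\xi)=J_n\int_0^\tau\omega_t\big(V(\varphi_t\xi)\big)\,dt .$$

If neither point is regular, the last integral is zero.

Suppose the set $Z\subset\mathcal B_0$ of non-regular points has positive measure. By Fubini's theorem and the density theorem along flow lines, almost every $\xi\in Z$ has $\varphi_\tau\xi\in Z$ for a sequence $\tau\downarrow0$. The integral is analytic in $\tau$, so it vanishes identically. Hence $V\in E^s\oplus\mathbb RX$ along the whole forward orbit of $\xi$.

Write $X\times V=\psi\,\Omega$, where $\psi$ is a polynomial and $\Omega$ has coprime polynomial components. Regard $\Omega$ as a one-form, so that $\Omega(X)=0$. For almost every $\xi\in Z$ both $\psi(\xi)$ and $\Omega_\xi$ are nonzero. The zeros of $\psi$ along the orbit of such a point are isolated, so $\Omega(E^s)=0$ along the whole forward orbit.

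This has two consequences. First, $\Omega(E^s)=0$ on $\Lambda$, by (F4). Second, for each $t\ge0$ the analytic form $\varphi_t^*\Omega\wedge\Omega$ vanishes on a set of positive measure, hence everywhere. Thus $D\varphi_t$ maps $\ker\Omega_u$ into $\ker\Omega_{\varphi_tu}$ whenever $\Omega_u\ne0$.

By coprimality, the zeros of $\Omega$ form an algebraic set of dimension at most one. Since $\Lambda$ contains uncountably many orbits, there is $u^*\in\Lambda$ with $\Omega_{u^*}\ne0$. Let $u\in\mathcal B$ have an orbit that accumulates at $u^*$. If $\Omega_u(E^s)\ne0$, the planes $D\varphi_t\ker\Omega_u$ stay uniformly transverse to $E^s$. Yet a subsequence of them converges to $\ker\Omega_{u^*}$, which contains $E^s$. Therefore $\Omega(E^s)=0$ almost everywhere in $\mathcal B$, and by continuity everywhere in $\mathcal B$.

Now consider the $z$-axis. For small $z$ the line $E^s(0,0,z)$ is spanned by a vector whose first two components are $1$ and $m(z)$. Invariance of $E^s$ under the linearized equations gives, for $z\neq0$,

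$$-\tfrac83\,z\,m'(z)=28-z+9m-10m^2.\tag{2}$$

Let $\Omega^{(k)}$ be the nonzero homogeneous part of $\Omega$ of lowest degree $k$ in $(x,y)$. It is the limit of $t^{-k}\Omega(tx,ty,z)$ as $t\to0$, so it annihilates both $X(0,0,z)=(0,0,-\frac83z)$ and $E^s(0,0,z)$. The first condition makes its third component zero. The second then reads $\Omega^{(k)}_1+m(z)\Omega^{(k)}_2=0$. It follows that $\Omega_2^{(k)}\not\equiv0$ and that $m$ is a rational function.

Equation (2) has no rational solution. If $m$ is bounded at infinity, the term $-z$ cannot be cancelled. If $m$ has degree $\nu\ge1$ at infinity, the term $-10m^2$ has degree $2\nu$ and cannot be cancelled. This contradiction shows that $Z$ has measure zero. ∎

**Lemma 5.** *Let $\xi$ be regular and $\Theta\ge1$. There are $C_2,n_0,D,h_0$ and $\iota=\pm1$ with the following property. Take resolved runs with $0\le h<\tilde h\le h_0$, and put $g=\tilde h^q-h^q$ and $\delta=C_2\Theta g$. Take $\hat h\in[0,h_0]$ with $|\hat h^q-h^q|\le\Theta g$, and measure crossings by $\pi_{\hat h}$. Then both runs are $\delta$-orbits of $Y_{\hat h}$, and their first $n_0$ symbols are correct. If $n\ge n_0$ and their symbols before index $n$ are equal and nonzero, then*

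$$\iota(\tilde s_n-s_n)\ge(2L\delta+g)\,\kappa^{n-n_0}.\tag{3}$$

*Proof.* If $D\ge1$, Lemma 1 shows that both runs are $\delta$-orbits of $Y_{\hat h}$, with a constant $C_2$ that does not depend on $n_0$ or $D$. By regularity choose $n_0\ge1$ so that $b=b_{n_0}(\xi)$ satisfies

$$|b|/3\ge C_1C_2\Theta+(2LC_2\Theta+1)/c,$$

and let $\iota$ be the sign of $b$. For small $h_0$ the first $n_0$ symbols are correct, by $(*)$.

By (F2), the derivative of $\pi_{\hat h}Q_{n_0}(\varepsilon)$ in $\varepsilon$ tends to $b$ as $(\varepsilon,\hat h)\to0$. Hence, for small $h_0$,

$$\iota\big(\pi_{\hat h}Q_{n_0}(\tilde h^q)-\pi_{\hat h}Q_{n_0}(h^q)\big)\ge\tfrac23|b|\,g .$$

By $(*)$, the crossings of the two runs differ from $Q_{n_0}(h^q)$ and $Q_{n_0}(\tilde h^q)$ by at most $C(n_0)\eta$ and $C(n_0)\tilde\eta$. For large $D$ these errors change the left side by at most $|b|g/3$. Thus $\iota(\tilde s_{n_0}-s_{n_0})\ge C_1\delta+(2L\delta+g)/c$, and Lemma 3 gives (3). ∎

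*Proof of Theorem 1.* Let $\xi$ be regular, and apply Lemma 5 with $\Theta=1$ and $\hat h=h$. Suppose $\iota=1$, the other case being symmetric. If the symbols before $n\geq n_0$ are equal and nonzero, then $\tilde s_n-s_n>2L\delta$. By (1) we cannot have both $\tilde\sigma_n\le0$ and $\sigma_n\ge0$. So either $\tilde\sigma_n>\sigma_n$, or the two symbols are again equal and nonzero. Since $\pi_h$ is bounded, (3) allows the second alternative only for $n\le C\log(1/g)$. This proves (a).

A sequence lying lexicographically between two others shares their common initial string, which gives (b). For (c), apply (3) to the pairs $(0,h_2)$ and $(h_2,h_3)$, with $\hat h=0$ and $\Theta=1/(1-\lambda^q)$. ∎

*Proof of Theorem 2.* The numbers $b_n$ are linear in $V$, so they are opposite for the two methods. In Lemma 5 choose one $n_0$ that serves both. The signs $\iota$ are then opposite. Theorem 1(a), applied to each run and the exact solution, puts the two computed sequences on opposite sides of the exact one. ∎

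Our second point concerns steps too close together to be resolved, and it is here that homoclinic orbits enter. Assume exact arithmetic from now on. A *reversal* is a pair $0<h'<h$ with $N(h')<N(h)$, so that the finer run takes a wrong lobe first. A homoclinic explosion [Sparrow 1982] occurs when an unstable branch of the origin lands on the inset, that is, when $\pi_hw_i^\pm(h)=0$ for some $i$.

**Theorem 3.** *(a) Let $\xi$ be regular and $0<\gamma<1$. If $h$ is small enough and $(h',h)$ is a reversal, then $h-h'<e^{-a/(2h)}$. Moreover, for one of the two branches and some $i\le C\log(1/h)$,*

$$|\pi_hw_i^\pm(h)|\le\exp(-h^{-\gamma}).$$

*(b) Suppose the unstable branches of the Lorenz system itself satisfy $|\pi_0w_i^\pm(0)|\ge\exp(-Mi^M)$ for some $M$ and all $i\geq1$. Then, for every admissible method and almost every $\xi\in\mathcal B$, the function $N(h)$ is nonincreasing on an entire interval $(0,h_0]$.*

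*Proof of (a).* Put $n=N(h')$, $\ell=\log(1/h)$ and $\Delta=e^{-a/(2h)}$. Fix $\gamma<\gamma'<1$ and put $R=\exp(-h^{-\gamma'})$. By Theorem 1, $n\le C\ell$ and the two runs are not resolved. Hence $h-h'\le2Dh^{1-q}e^{-a/h}<\Delta$, and both runs are $Ce^{-a/h}$-orbits of $Y_h$. Their symbols agree before index $n$ and differ at $n$.

Let $s_i=\pi_hv_i$ for the $h$-run. Suppose $|s_i|>R$ for all $i\le n$. By Lemma 2 and (F3), the run then reaches $v_{n+1}$ in time $O(\ell h^{-\gamma'})=o(1/h)$, and $(*)$ makes the two symbols at $n$ equal. So there is a first $j\le n$ with $|s_j|\le R$, and $v_j$ is reached in time $o(1/h)$. The exact orbit avoids $\Gamma_0$, so $j\to\infty$ as $h\to0$.

We claim that $j<n$. Suppose that $j=n$, and that the correct symbol at $n$ is $+1$, the other case being symmetric. We shall construct a smooth function of the step whose sign is the $n$th symbol, and bound it in two incompatible ways.

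Let $m=\lfloor1/h\rfloor$. As $m\to\infty$, the maps $\Psi_{t/m}^m(u)$ converge to $\varphi_t(u)$ uniformly on a complex neighborhood of $(t,u)=(1,0)$, hence with all derivatives. By the stable manifold theorem with parameters, their local stable manifolds are graphs over the stable eigenspace, with $C^2$ bounds in all variables independent of $m$. Let $H(t,u)$ be the height of $u$ above this graph in the unstable direction. Orient it so that points with $H>0$ leave along the branch leading to $K^+$.

The point $v_n$ is very close to $\Gamma_h$. A large fixed time later, at some step $k$ with $kh=o(1/h)$, the $h$-run is therefore well inside the domain of $H$. Define

$$F(\tau)=H\big(m\tau,\Psi_\tau^k(\xi)\big),\qquad h-\Delta\le\tau\le h .$$

Since $D\Psi_\tau=I+O(h)$, differentiating the iteration bounds the first two $\tau$-derivatives of the first $k$ iterates by $Ck^3e^{Ckh}=e^{o(1/h)}$. Thus all these runs stay together for $k$ steps, the $n$th symbol of the $\tau$-run is the sign of $F(\tau)$, and $|F''|\le e^{o(1/h)}$.

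The reversal means that $F(h')\le0<F(h)$. So $F'$ is positive somewhere, and $F'\ge-\Delta e^{o(1/h)}$ on the whole interval. Integrating from $h-\Delta$ to $h'$ gives

$$F(h-\Delta)\le\Delta^2e^{o(1/h)}.\tag{4}$$

For the opposite bound, use Lemma 5 with $\Theta=1$ and $\hat h=h$. Apply it first to the pair $(0,h)$. By (1), the coordinate of the exact $n$th crossing is at least $-L\delta$. By (3), it differs from $s_n$ by at least $2L\delta+h^q$. Since $|s_n|\le R<h^q$, it must exceed $s_n$, and so $\iota=-1$.

Apply the lemma next to the resolved pair $(h-\Delta,h)$, for which $g\ge h^{q-1}\Delta$ and $\delta=C_2g$. By (1) and (3), the coordinate $s_n^-$ of the $(h-\Delta)$-run satisfies

$$s_n^-\ge s_n+2L\delta+g\ge L\delta+g .$$

By (1), its symbol is $+1$, so $F(h-\Delta)>0$. Move the $k$th point of this run by the distance $F(h-\Delta)$ onto the local stable manifold of $\Psi_{h-\Delta}$, and continue the iteration from there. Spread the displacement over the preceding unit of time. The result is a $(\delta+CF(h-\Delta))$-orbit of $Y_h$ with the same $n$th crossing and no later one. Lemma 2 gives $s_n^-\le L\delta+CLF(h-\Delta)$, and therefore

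$$F(h-\Delta)\ge h^{q-1}\Delta/(CL).$$

This contradicts (4) and proves the claim.

Since $j<n$, the $h$-run and the $h'$-run have the same symbol $\sigma=\pm1$ at index $j$. By $(*)$, both have $|\pi_hv_j|\le2R$. By Lemma 2 and (F3), their next crossings lie within $CR^\alpha$ of $w_1^\sigma(h)$.

Suppose $|\pi_hw_i^\sigma(h)|>\exp(-h^{-\gamma})$ for all $1\le i\le n-j$. The branch then travels from $w_1^\sigma$ to $w_{n-j+1}^\sigma$ in time $O(\ell h^{-\gamma})=o(h^{-\gamma'})$. By $(*)$, both runs follow it and have the same symbol at $n$, a contradiction. ∎

*Proof of (b).* By (F2) and the Borel–Cantelli lemma, almost every $s$ satisfies $|f_0^i(s)|\ge i^{-2}$ for all large $i$. The map $\xi\mapsto\pi_0v_0$ is a local submersion. So almost every $\xi$ is regular and has exact crossings $v_i^0$ with $|\pi_0v_i^0|\ge i^{-2}$ for large $i$.

Suppose such a point has reversals with $h$ arbitrarily small, and take $j<n$ and $\sigma$ as above. Both runs are $Ch^q$-orbits of $X$. By smooth dependence of the stable and unstable manifolds, $\Gamma_h$ and $w_1^\sigma(h)$ are within $Ch^q$ of $\Gamma_0$ and $w_1^\sigma(0)$. In particular $|\pi_0v_j|\le Ch^q$.

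The $h$-run has the correct symbols from $j$ to $n$, and $\pi_0$ is bounded. Lemma 3 for the field $X$ therefore gives

$$j^{-2}\le|\pi_0v_j^0|\le C\kappa^{-(n-j)}+Ch^q .$$

Since $j\le C\ell$, it follows that $n-j\le C\log\ell$. By the hypothesis and (F3), the exact branch travels from $w_1^\sigma(0)$ to $w_{n-j+1}^\sigma(0)$ in time $O((\log\ell)^{M+1})=o(\ell)$. Both runs pass within $Ch^q$ of $w_1^\sigma(0)$ at crossing $j+1$. By $(*)$ they follow this branch and have the same symbol at $n$, a contradiction. ∎

These results are asymptotic. The threshold $h_0$ depends on the initial point and we have not computed it, so the theorems do not contradict reversals seen at particular steps or where rounding dominates. They concern the lobes visited and the position across the stable leaves. They make no claim about the timing of the turns, about multistep methods, or about the other models of Teixeira et al. [2007].

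Theorems 1, 2 and 3(a) need nothing beyond the cited description of the attractor. The hypothesis of Theorem 3(b) excludes only a homoclinic loop, or extremely close approaches to one, but we have not verified it at the classical parameters. Discretization can split a homoclinic loop by an exponentially small amount [Fiedler and Scheurle 1996], which suggests that the exception in Theorem 3(a) may be real. Does any Runge–Kutta method, applied to the classical Lorenz system from a regular point, have reversals at arbitrarily small steps?
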